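\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[A Nash theorem for closed forms]{An asymptotically sharp Nash theorem\\ for closed differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth exact $k$-form on a compact $n$-manifold is a sum of $(1+O(n^{-1/3}))\binom nk/n$ terms $df_1\wedge\dots\wedge df_k$, uniformly for $3\le k\le n-3$. This matches the lower bound obtained by counting jets. As a consequence, we determine to leading order the smallest dimension of a universal space for integral closed $k$-forms.
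\end{abstract}

\maketitle

\section{Introduction}

Many geometric structures on a manifold can be assembled from a few functions. The standard example is Nash's theorem \cite{Nash}, which writes every Riemannian metric as
\begin{align}
g=\sum_{j=1}^N (df_j)^2 .
\end{align}
A metric in dimension $n$ has $\binom{n+1}{2}$ coefficients, so one cannot expect fewer functions to suffice. For large $n$, this count gives the correct leading term, see \cite{GromovRokhlin}.

For exterior forms, the counterpart of a square is a \emph{Jacobian} $df_1\wedge\dots\wedge df_k$. Here, one looks for smooth functions $f_{j,l}$ such that a given exact $k$-form equals
\begin{align}\label{eq:dec}
\alpha=\sum_{j=1}^N df_{j,1}\wedge\dots\wedge df_{j,k}.
\end{align}
Equivalently, $\alpha$ is to be induced from the sum of the $N$ volume forms on $(\R^k)^N$. For $k=2$, the functions are the Clebsch variables of fluid dynamics. We call the least possible $N$ the \emph{Jacobian rank} of $\alpha$. We write $N(n,k)$ for the largest Jacobian rank of an exact $k$-form on a compact $n$-manifold, with or without boundary.

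A closed $k$-form depends locally on $\binom{n-1}{k-1}$ functions of $n$ variables, and each Jacobian supplies $k$ of them. This suggests the \emph{expected rank}
\begin{align}
R=R(n,k):=\frac1k\binom{n-1}{k-1}=\frac1n\binom nk .
\end{align}
Expanding a primitive of $\alpha$ in coordinates uses only one free function per Jacobian. It gives $kR$ terms locally, and more globally.

A closely related problem concerns forms that are closed but not exact. By a theorem of Tischler \cite{Tischler}, integral closed $2$-forms are induced from complex projective space. Gromov \cite[\S3.4.1]{Gromov} studied maps inducing exterior forms of any degree. L\^e \cite{Le} applied his theory to construct a \emph{universal space}, that is, one manifold with one closed $k$-form which induces all integral closed $k$-forms in dimension $n$. Again, the question is how small the target can be.

\subsection{Contributions}
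We answer both questions to leading order, in all degrees for which $R$ grows faster than $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $3\le k\le n-3$,
\begin{align}
\frac1n\binom nk\ \le\ N(n,k)\ \le\ \bigl(1+Cn^{-1/3}\bigr)\,\frac1n\binom nk .
\end{align}
\end{theorem}

The upper bound holds for every smooth exact form, without any assumption of genericity, analyticity or nonvanishing. It is deduced from Theorem~\ref{thm:block}, which turns any linear relation among decomposable $k$-forms in fewer than $n$ variables into an explicit bound on $N(n,k)$. Universal spaces are treated in Theorem~\ref{thm:universal}. We do not determine the exact value of $N(n,k)$, and we do not treat noncompact manifolds.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and contains the lower bound. In Section~\ref{sec:null} we prove Theorem~\ref{thm:block}. In Section~\ref{sec:app} we apply it to two families of relations and compare the outcome with other bounds.

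\subsection{Techniques and attributions}
Equation \eqref{eq:dec} is homogeneous, so it suffices to solve it for small $\alpha$, by perturbing a solution for $\alpha=0$. This strategy is classical for indefinite metrics \cite{Greene}, and it is used for exterior forms in \cite{Gromov}. We construct a solution for $\alpha=0$ that has almost no superfluous terms and at which the equation is underdetermined elliptic. The ordinary inverse function theorem then applies.

Ellipticity amounts to the statement that certain translates of a subspace span an exterior power. To prove it we use the stationarity lemma of Blomenhofer and Casarotti \cite{BC}, which extends arguments of \AA dlandsvik \cite{Adlandsvik} and Nenashev \cite{Nenashev}. One of our families of relations is built on the constant weight codes of Graham and Sloane \cite{GS}. The lower bound is the usual count of jets, as in \cite{GromovRokhlin} for metrics.

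\section{Preliminaries}\label{sec:prelim}

Throughout, $2\le k\le n-1$. Manifolds, maps and forms are smooth unless stated otherwise. On a manifold with boundary, an exact form is the differential of a form that is smooth up to the boundary. For $f=(f_{j,l})\colon M\to\R^{kN}$, we denote the right hand side of \eqref{eq:dec} by $J(f)$. Define a bundle map
\begin{align}
B_f\colon M\times\R^{kN}\to\Ext^{k-1}T^*M,\quad
g\mapsto\sum_{j,l}(-1)^{l-1}g_{j,l}\;df_{j,1}\wedge\dots\wedge\widehat{df_{j,l}}\wedge\dots\wedge df_{j,k}.
\end{align}
By the Leibniz rule, the derivative of $J$ at $f$ in the direction $g\colon M\to\R^{kN}$ is
\begin{align}\label{eq:lin}
J'(f)g=d(B_fg).
\end{align}

\begin{defi}
The map $f$ is \emph{null} if $J(f)=0$. It is \emph{elliptic} if
\begin{align}\label{eq:ell}
\im B_f(x)+\xi\wedge\Ext^{k-2}T_x^*M=\Ext^{k-1}T_x^*M
\end{align}
for all $x\in M$ and all nonzero $\xi\in T_x^*M$. Equivalently, $\im B_f(x)$ surjects onto $\Ext^{k-1}(T_x^*M/\R\xi)$.
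\end{defi}

The last space has dimension $kR$. This is how the expected rank enters the upper bound.

We use two standard facts about elliptic systems on a closed Riemannian manifold, see \cite[Appendix]{Besse}. Fix $0<\gamma<1$.
\begin{enumerate}
\item[(E1)] A formally self-adjoint linear elliptic operator of order two with smooth coefficients has a finite-dimensional kernel, consisting of smooth sections. It maps the $C^{3,\gamma}$ sections that are $L^2$-orthogonal to the kernel isomorphically onto the $C^{1,\gamma}$ sections that are $L^2$-orthogonal to the kernel.
\item[(E2)] A $C^{3,\gamma}$ solution of a smooth nonlinear system of order two is smooth if the linearization at that solution is elliptic.
\end{enumerate}
We also use the following case of Thom's transversality theorem, see \cite[Chapter II]{GG}. Given countably many submanifolds of $J^1(M,\R^q)$ of codimension greater than $\dim M$, there is a map $M\to\R^q$ whose $1$-jet avoids all of them.

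\begin{prop}\label{prop:lower}
Let $h$ be a closed $k$-form on a manifold $Y$ of dimension $q<\binom{n-1}{k-1}$. Then every $n$-manifold carries an exact $k$-form that is not a pullback of $h$. In particular, $N(n,k)\ge R$.
\end{prop}

\begin{proof}
Let $Z_r$ be the space of closed $k$-forms on $\R^n$ with polynomial coefficients of degree at most $r$. The polynomial de Rham complex is exact in positive degrees. Hence, as $r\to\infty$,
\begin{align}
\dim Z_r=\sum_{i=0}^{n-k}(-1)^i\binom n{k+i}\binom{n+r-i}{n}
=\binom{n-1}{k-1}\frac{r^n}{n!}+O(r^{n-1}).
\end{align}
For a germ $f\colon(\R^n,0)\to Y$, the Taylor polynomial of order $r$ of $f^*h$ lies in $Z_r$. It depends smoothly on the $(r+1)$-jet of $f$ at $0$. These jets form a manifold of dimension $q\binom{n+r+1}{n}$, which is less than $\dim Z_r$ for large $r$. Its image then has measure zero, so some element of $Z_r$ is not induced from $h$ on any neighbourhood of $0$.

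Multiply a primitive of this element by a cutoff function that equals $1$ near $0$, transplant it by a chart, and differentiate. This gives the required form. For the last claim, take $Y=\R^{kN}$.
\end{proof}

\section{Elliptic null maps}\label{sec:null}

We first show that a single elliptic null map bounds the Jacobian rank of all exact forms.

\begin{prop}\label{prop:perturb}
Let $M$ be a closed manifold that admits an elliptic null map $f\colon M\to\R^{kN}$. Then every exact $k$-form on $M$ is a sum of $N+1$ Jacobians.
\end{prop}

\begin{proof}
Fix a Riemannian metric, and let $\mathcal H$ be the space of harmonic $k$-forms. Consider the formally self-adjoint operator
\begin{align}
P_f=d\,B_fB_f^*\,d^*+d^*d
\end{align}
on $k$-forms.

\emph{Step 1: $P_f$ is elliptic.} Up to sign, its principal symbol at $\xi\neq0$ has the quadratic form $|B_f^*\iota_\xi\omega|^2+|\xi\wedge\omega|^2$. Suppose that this vanishes. Then $\iota_\xi\omega$ is orthogonal to $\im B_f$. It is also orthogonal to $\xi\wedge\Ext^{k-2}T_x^*M$, because $\iota_\xi^2=0$. By \eqref{eq:ell}, $\iota_\xi\omega=0$. Together with $\xi\wedge\omega=0$, this forces $\omega=0$.

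By (E1) and integration by parts,
\begin{align}\label{eq:ker}
\ker P_f=\{\omega\mid d\omega=0,\ B_f^*d^*\omega=0\}
\end{align}
is finite-dimensional. It contains $\mathcal H$.

\emph{Step 2: one more term reduces the kernel to $\mathcal H$.} Put $S=d^*(\ker P_f)$. Consider the functionals $\sigma\mapsto\langle\sigma(x),\eta\rangle$ on $S$, where $x\in M$ and $\eta\in\Ext^{k-1}T_x^*M$ is decomposable. Their common kernel is zero, so finitely many pairs $(x_i,\eta_i)$ give a basis of $S^*$. Being a basis is an open condition, so we may assume that the points $x_i$ are distinct.

Choose functions $g_2,\dots,g_k$ such that $dg_2\wedge\dots\wedge dg_k$ equals $\eta_i$ at $x_i$ for each $i$. Let $\tilde f$ be obtained by appending $(0,g_2,\dots,g_k)$ to $f$. The new Jacobian is zero, so $\tilde f$ is null. Moreover, $\im B_{\tilde f}$ contains $\im B_f$ everywhere, and it contains $\eta_i$ at $x_i$. In particular, $\tilde f$ is elliptic.

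If $\omega\in\ker P_{\tilde f}$, then \eqref{eq:ker} shows that $\omega\in\ker P_f$ and that $d^*\omega\in S$ is annihilated by our basis of $S^*$. Hence $d^*\omega=0$, and $\omega$ is harmonic. We now write $f$ for $\tilde f$, so that $\ker P_f=\mathcal H$.

\emph{Step 3: perturbation.} Define
\begin{align}
\Psi(\omega)=J(f+B_f^*d^*\omega)+d^*d\omega .
\end{align}
This is a continuous polynomial map from $k$-forms of class $C^{3,\gamma}$ to $k$-forms of class $C^{1,\gamma}$. The first summand is the differential of a $C^1$ form and the second is coexact, so $\Psi$ takes values in $\mathcal H^\perp$. We have $\Psi(0)=0$, and $\Psi'(0)=P_f$ by \eqref{eq:lin}.

Let $\alpha$ be exact. By (E1) and the inverse function theorem on $\mathcal H^\perp$, the equation $\Psi(\omega)=\varepsilon\alpha$ has a solution for all small $\varepsilon>0$, and this solution tends to $0$ in $C^{3,\gamma}$ as $\varepsilon\to0$. For small $\varepsilon$, the principal symbol of $\Psi'(\omega)$ is close to that of $P_f$, and hence invertible. By (E2), $\omega$ is smooth.

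The form $d^*d\omega=\varepsilon\alpha-J(f+B_f^*d^*\omega)$ is both exact and coexact, so it vanishes. Thus $\varepsilon\alpha$ is a sum of $N+1$ Jacobians. It remains to divide one function in each of them by $\varepsilon$.
\end{proof}

To produce elliptic maps, we need some linear algebra. Let $U,W$ be real vector spaces with $\dim U\le\dim W$, and let $T\subseteq\Ext^{k-1}U$ be a subspace of dimension $\tau\ge1$. Put
\begin{align}
\mathcal L=\Ext^{k-1}W,\qquad X=\Hom(U,W),\qquad m=\left\lfloor\frac{\dim\mathcal L}{\tau}\right\rfloor+\tau-1 .
\end{align}
For $A\in X$, let $T_A\subseteq\mathcal L$ be the image of $T$ under $\Ext^{k-1}A$. The next statement is the stationarity lemma of \cite[Section 3]{BC}, in the form we need. We include its proof, since we work over $\R$.

\begin{lemma}\label{lem:stat}
There are $A_1,\dots,A_m\in X$ with $T_{A_1}+\dots+T_{A_m}=\mathcal L$.
\end{lemma}

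\begin{proof}
Let $d_j$ be the largest dimension of a sum of $j$ spaces $T_A$. Thus $d_0=0$ and $d_1=\tau$. Call a tuple $(A_i)$ \emph{general} if $\sum_{i\in I}T_{A_i}$ has dimension $d_{|I|}$ for every set $I$ of indices. This is a nonempty Zariski open condition. For a general tuple and $0\notin I$, the space
\begin{align}
K_I=T_{A_0}\cap\sum_{i\in I}T_{A_i}
\end{align}
has dimension $a_{|I|}$, where $a_j=\tau+d_j-d_{j+1}$. Hence $0=a_0\le a_1\le\dots\le\tau$.

We claim that $a_j=a_{j+1}>0$ implies $d_j=\dim\mathcal L$. Take a general tuple $(A_0,\dots,A_{2j})$. If two $j$-subsets $I,I'$ of $\{1,\dots,2j\}$ differ in one element, then $K_I$ and $K_{I'}$ both equal $K_{I\cup I'}$, for dimension reasons. Exchanging one element at a time, we get $K_{\{1,\dots,j\}}=K_{\{j+1,\dots,2j\}}$.

Now keep $A_0,\dots,A_j$ fixed and let the other entries vary. A nonzero vector of $K_{\{1,\dots,j\}}$ then lies in $T_{A_{j+1}}+\dots+T_{A_{2j}}$ for all $(A_{j+1},\dots,A_{2j})$ in a nonempty Zariski open subset of $X^j$. The vectors of $\mathcal L$ for which such an open subset exists form a $\GL(W)$-submodule. Since $\mathcal L$ is irreducible, this submodule is $\mathcal L$. Applying this to a basis of $\mathcal L$ proves the claim.

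If $a_j=0$, then $(j+1)\tau=d_{j+1}\le\dim\mathcal L$. So there is a largest index $j_0$ with $a_{j_0}=0$, and $j_0+\tau\le m$. If $d_{j_0+\tau}<\dim\mathcal L$, the claim gives
\[
0<a_{j_0+1}<\dots<a_{j_0+\tau+1}\le\tau,
\]
which is impossible. Hence $d_m=\dim\mathcal L$.
\end{proof}

Condition \eqref{eq:ell} has to hold at every point and for every covector. We therefore need to know how rarely the translates fail to span.

\begin{lemma}\label{lem:codim}
For $b\ge m$, the real algebraic set of tuples in $X^b$ with $T_{A_1}+\dots+T_{A_b}\ne\mathcal L$ has codimension at least $b-m+1$.
\end{lemma}

\begin{proof}
It suffices to prove this for the complex algebraic set defined by the same rank condition. Let $Z$ be an irreducible component of that set. Choose a maximal set $I$ of indices, possibly empty, such that the projection $Z\to X_\C^I$ is dominant.

No subtuple of a point of $Z$ spans $\mathcal L_\C$. On the other hand, the spanning $m$-tuples form a nonempty open set, by Lemma~\ref{lem:stat}. Hence $|I|\le m-1$.

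By maximality, for each $i\notin I$ the coordinates of $A_i$, as functions on $Z$, are algebraically dependent over the field generated by the coordinates of $(A_l)_{l\in I}$. Adding transcendence degrees gives $\dim Z\le b\dim X-(b-|I|)$.
\end{proof}

We make our maps null by grouping the Jacobians into blocks that cancel identically.

\begin{defi}
A \emph{null block} of degree $k$ on $\R^s$ is a list of nonzero decomposable forms
\[
\theta_\nu=\lambda_{\nu,1}\wedge\dots\wedge\lambda_{\nu,k},\qquad\lambda_{\nu,l}\in(\R^s)^*,
\]
whose sum is zero. Its \emph{shadow} is the subspace $\sum_\nu\Ext^{k-1}\langle\lambda_{\nu,1},\dots,\lambda_{\nu,k}\rangle$ of $\Ext^{k-1}(\R^s)^*$.
\end{defi}

\begin{theorem}\label{thm:block}
Let $s\le n-1$. Suppose that there is a null block of degree $k$ on $\R^s$ with at most $r$ terms, whose shadow contains a subspace of dimension $\tau\ge1$. Then
\begin{align}\label{eq:block}
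N(n,k)\le r\left(\frac{kR}{\tau}+\tau+2n\right).
\end{align}
\end{theorem}

\begin{proof}
A primitive of an exact form on $M$ extends to the double of $M$. We may therefore assume that $M$ is closed. Let $U=(\R^s)^*$, and let $T$ be the given subspace of the shadow. Put
\[
m=\lfloor kR/\tau\rfloor+\tau-1,\qquad b=m+2n-1 .
\]

Let $V$ be a real vector space of dimension $n$. Call $(A_1,\dots,A_b)\in\Hom(U,V)^b$ \emph{bad at} $[\xi]\in\mathbb P(V)$ if the images of $T$ under these maps do not span $\Ext^{k-1}(V/\R\xi)$. We apply Lemma~\ref{lem:codim} with $W=V/\R\xi$, for which $\dim\mathcal L=kR$. Since $\Hom(U,V)\to\Hom(U,W)$ is linear and surjective, the tuples that are bad at a given $[\xi]$ have codimension at least $2n$. As $\dim\mathbb P(V)=n-1$, the tuples that are bad at some $[\xi]$ form a semialgebraic set of codimension at least $n+1$.

This set is $\GL(V)$-invariant. Taking $V=T_x^*M$, it therefore defines a subset of $J^1(M,(\R^s)^b)$. Over each chart, that subset is a finite union of submanifolds of codimension greater than $n$. By transversality, there are maps $u_1,\dots,u_b\colon M\to\R^s$ such that
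\begin{align}\label{eq:span}
u_1^*T+\dots+u_b^*T\quad\text{surjects onto}\quad\Ext^{k-1}(T_x^*M/\R\xi)
\end{align}
for every $x$ and every $\xi\ne0$.

Let $f$ consist of the $k$-tuples $(\lambda_{\nu,1}\circ u_i,\dots,\lambda_{\nu,k}\circ u_i)$, for all $\nu$ and $i$. There are at most $rb$ of them, and
\[
J(f)=\sum_i u_i^*\sum_\nu\theta_\nu=0 .
\]
The image of $B_f$ is the sum of the pullbacks of the shadow, so $f$ is elliptic by \eqref{eq:span}. Proposition~\ref{prop:perturb} gives $N(n,k)\le rb+1$, which implies \eqref{eq:block}.
\end{proof}

The block $\theta,-\theta$ on $\R^k$ has $r=2$ and $\tau=k$. It already gives the following bound.

\begin{cor}\label{cor:two}
For all $2\le k\le n-1$, we have $N(n,k)\le2(R+k+2n)$.
\end{cor}

\section{Applications}\label{sec:app}

The leading term in \eqref{eq:block} is $(kr/\tau)R$. To remove the factor $2$ from Corollary~\ref{cor:two}, we need small null blocks with $\tau$ close to $kr$. For $A=\{a_1<\dots<a_p\}$, we write $dy_A=dy_{a_1}\wedge\dots\wedge dy_{a_p}$.

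\subsection{Blocks from constant weight codes}
Coordinate forms whose index sets pairwise differ in at least two elements have independent shadows. For the codes of \cite{GS}, a suitably weighted sum of these forms can be cancelled by very few additional terms.

\begin{lemma}\label{lem:code}
Let $2\le p\le k$ and $t>p$. There is an integer $c$ with
\[
\frac1t\binom tp\le c\le\frac1p\binom t{p-1},
\]
and a null block of degree $k$ on $\R^{t+k-p}$ with at most $c+p(t-p)+1$ terms, whose shadow has dimension at least $kc$.
\end{lemma}

\begin{proof}
For a $p$-subset $A$ of $\{1,\dots,t\}$, let $w(A)$ be the sum of its elements. Choose a residue $\rho$ modulo $t$ for which
\[
\mathcal C=\{A\mid w(A)\equiv\rho \pmod t\}
\]
is largest, and put $c=|\mathcal C|$. Then $c\ge\binom tp/t$. Any $p-1$ elements of a member of $\mathcal C$ determine the remaining one. Hence distinct members share at most $p-2$ elements, and $pc\le\binom t{p-1}$.

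For $z\in\R$, consider the decomposable form
\begin{align}
\theta(z)=\bigwedge_{l=0}^{p-1}\Bigl(\sum_{a=1}^ta^lz^a\,dy_a\Bigr)=\sum_{|A|=p}\Delta_A\,z^{w(A)}\,dy_A .
\end{align}
Each $\Delta_A$ is a nonzero Vandermonde determinant. The exponents $w(A)$ lie in an interval of $e=p(t-p)+1$ integers. Choose distinct positive reals $z_1,\dots,z_e$. By interpolation, there are reals $\mu_1,\dots,\mu_e$ such that, for all $j$ in this interval,
\[
\sum_{\nu=1}^e\mu_\nu z_\nu^{\,j}=
\begin{cases}-1&\text{if } j\equiv\rho\pmod t,\\0&\text{otherwise.}\end{cases}
\]
It follows that
\begin{align}
\sum_{A\in\mathcal C}\Delta_A\,dy_A+\sum_{\nu=1}^e\mu_\nu\theta(z_\nu)=0 .
\end{align}

Discard the zero terms and take the wedge product with $dy_E$, where $E=\{t+1,\dots,t+k-p\}$. This is a null block of degree $k$. The $k$-sets $A\cup E$, for $A\in\mathcal C$, pairwise share at most $k-2$ elements. Their $(k-1)$-subsets thus give $kc$ distinct coordinate forms in the shadow.
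\end{proof}

\subsection{Blocks from simplices}
The preceding blocks need too many variables when $k$ is close to $n$. In that range a simpler relation is efficient.

\begin{lemma}\label{lem:simplex}
For $1\le t\le k+1$, there is a null block of degree $k$ on $\R^{k+1}$ with $t+1$ terms, whose shadow has dimension at least $tk-\binom t2$.
\end{lemma}

\begin{proof}
Let $E=\{1,\dots,k+1\}$. Take the forms $dy_{E\setminus\{a\}}$ for $1\le a\le t$, together with the negative of their sum. The last form is decomposable, as is every $k$-form on $\R^{k+1}$. The shadow contains $dy_{E\setminus\{a,a'\}}$ for every pair $\{a,a'\}$ that meets $\{1,\dots,t\}$. There are $tk-\binom t2$ such pairs.
\end{proof}

\subsection{Sums of Jacobians}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, Corollary~\ref{cor:two} allows us to assume that $n$ is large. Put $t=\lceil n^{1/3}\rceil$. All implied constants below are absolute.

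Suppose first that $3\le k\le n/2$. Apply Lemma~\ref{lem:code} with $p=3$. Then $t+k-3\le n-1$, and $c$ has order $t^2$. Theorem~\ref{thm:block} with $\tau=kc$ gives
\begin{align*}
N(n,k)&\le(c+3t)\left(\frac Rc+kc+2n\right)\\
&=R\bigl(1+O(n^{-1/3})\bigr)+O\bigl(kn^{4/3}+n^{5/3}\bigr).
\end{align*}
For $k=3$, the last term is $O(n^{5/3})$, while $R=(n-1)(n-2)/6$. For $k\ge4$, it is $O(n^{7/3})$, while $R\ge\binom n4/n$. In both cases it is $O(n^{-1/3}R)$.

Suppose now that $n/2<k\le n-3$. Apply Lemma~\ref{lem:simplex}, and then Theorem~\ref{thm:block} with $\tau=tk-\binom t2$. This gives
\begin{align*}
N(n,k)&\le R\left(1+\frac1t\right)\left(1-\frac{t-1}{2k}\right)^{-1}+(t+1)(tk+2n)\\
&=R\bigl(1+O(n^{-1/3})\bigr)+O(n^{5/3}).
\end{align*}
Since $R\ge\binom n3/n$, the claim follows.
\end{proof}

\begin{remark}
We compare Theorem~\ref{thm:main} with two other approaches. The elementary one embeds $M$ in $\R^{2n}$ and extends a primitive of $\alpha$. After subtracting an exact form, one may assume that the primitive does not involve $dx_{2n}$. This yields $N(n,k)\le\binom{2n-1}{k-1}$, which for fixed $k$ is asymptotically $k2^{k-1}$ times the true value.

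The method of \cite[\S3.4.1]{Gromov}, used in \cite{Le}, works with \emph{regular} maps. In our notation, these are the maps for which $B_f$ is surjective. Regularity forces
\[
N\ge\frac1k\binom n{k-1}=\frac n{n-k+1}\,R .
\]
Regular maps therefore cannot give the correct leading term when $k$ is proportional to $n$. The weaker condition \eqref{eq:ell} avoids this loss.
\end{remark}

\subsection{Universal spaces}
Let $q(n,k)$ be the least dimension of a manifold $Y$ with an integral closed $k$-form $h$, such that every integral closed $k$-form on every compact $n$-manifold is induced from $h$ by an embedding. The existence of universal spaces is due to L\^e \cite{Le}.

\begin{theorem}\label{thm:universal}
Uniformly for $3\le k\le n-3$,
\begin{align}
\binom{n-1}{k-1}\le q(n,k)\le\bigl(1+O(n^{-1/3})\bigr)\binom{n-1}{k-1}.
\end{align}
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, take a CW model of $K(\Z,k)$ with finitely many cells in each dimension. Its $n$-skeleton is homotopy equivalent to a finite simplicial complex of dimension at most $n$, and hence to an open set $Y_0\subseteq\R^{2n+1}$. Let $h_0$ be a closed form on $Y_0$ that represents the restriction of the fundamental class.

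Let $\alpha$ be an integral closed $k$-form on a compact $n$-manifold $M$. By cellular approximation, there is a map $\varphi\colon M\to Y_0$ with $\varphi^*[h_0]=[\alpha]$. By Whitney's theorem, we may take $\varphi$ to be a smooth embedding. Then $\alpha-\varphi^*h_0$ is exact, so it equals $J(f)$ for some $f\colon M\to\R^{kN}$, where $N=N(n,k)$.

Let $h$ be the sum of $h_0$ and the $N$ volume forms on $Y=Y_0\times(\R^k)^N$. The embedding $(\varphi,f)$ induces $\alpha$ from $h$. Hence $q(n,k)\le kN(n,k)+2n+1$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
Since the target may now be chosen freely, part of this range is elementary. Consider the bundle of $(k-1)$-forms on the tautological $n$-plane over $\R^{2n}\times\mathrm{Gr}(n,2n)$. The differential of its canonical form induces all exact $k$-forms, and its dimension is $\binom n{k-1}+n^2+2n$. This has the correct leading term for $4\le k=o(n)$, but not for $k=3$ or for $k$ proportional to $n$.
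\end{remark}

\subsection{Asymptotics and small degree}
For fixed $k$, larger blocks improve the error term.

\begin{cor}
For fixed $k\ge4$ and $n\to\infty$,
\[
N(n,k)=R+O_k\bigl(R^{(2k-2)/(3k-4)}\bigr).
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:code} with $p=k$ and $t=\lceil R^{1/(3k-4)}\rceil$. Since $R$ has order $n^{k-1}$, we have $t\le n-1$ for large $n$. The number $c$ has order $t^{k-1}$. Moreover, $n=O_k(c)$, because $(k-1)^2\ge3k-4$. Theorem~\ref{thm:block} now gives
\[
N(n,k)-R=O_k\bigl(Rt^{2-k}+t^{2k-2}\bigr),
\]
and both terms have the stated order.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not extend to $k=2$, where $R=(n-1)/2$ and topology contributes to the leading term. Let $n=4m$, and let $M$ be the unit disc bundle in $T^*\C\mathbb P^m$, with its exact symplectic form. A decomposition of this form into $N$ Jacobians embeds $TM$ symplectically in the trivial bundle $\C^N$.

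If $x$ generates $H^2(M;\Z)$, then $c(TM)=(1-x^2)^{m+1}$. The symplectic complement therefore has total Chern class $(1-x^2)^{-m-1}$, in which the coefficient of $x^{2\lfloor m/2\rfloor}$ is nonzero. Its complex rank is $N-2m$. It follows that
\[
N\ge2m+2\lfloor m/2\rfloor\ge\tfrac34n-1 .
\]
\end{remark}

\end{document}
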